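\documentclass[10pt, letterpaper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\x}{\times}
\newcommand{\ox}{\otimes}
\newcommand{\osp}{o_{\mathrm{sp}}}
\newcommand{\Ovir}{\widehat{\cO}^{\,\mathrm{vir}}}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sq}{Sq}
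\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Spin structures on moduli spaces of sheaves]{Spin structures on moduli spaces of sheaves on Calabi--Yau fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{2020 MSC. Primary: 14N35. Secondary: 14J32, 53C27, 58J20.}
\keywords{Calabi--Yau fourfold, moduli space, spin structure, $\E_8$-bundle}

\begin{abstract}
Let $X$ be a projective Calabi--Yau fourfold. We compute the obstruction to a spin structure on the moduli spaces of sheaves on $X$ by means of an index bundle for the group $\E_8$. We prove that Hilbert schemes of curves and moduli spaces of stable pairs always have a spin structure twisted by an explicit line bundle, and that every orientable fine moduli space has a twisted spin structure if $h^{2,0}(X)=b_3(X)=0$. The corresponding $K$-theoretic Donaldson--Thomas invariants are integers. We also give an orientable moduli space on the Fermat sextic that has no twisted spin structure. This answers existence questions raised by Kuhn.
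\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The counting of sheaves on Calabi--Yau fourfolds originates in the work of Donaldson and Thomas \cite{DT}, and rests on the virtual classes of Borisov--Joyce \cite{BJ} and Oh--Thomas \cite{OT}. Serre duality makes the obstruction theory of a moduli space $M$ into a quadratic complex $\EE$, which behaves like a real vector bundle. The virtual class requires an orientation of $\EE$. In $K$-theory an orientation is not quite enough: the twisted virtual structure sheaf $\Ovir$ of \cite{OT} is only a class in $K_0(M)[\frac12]$, so the invariants that it defines lie a priori in $\ZZ[\frac12]$.

In \cite{Kuhn}, Kuhn traced these denominators to a second Stiefel--Whitney class. He defined spin structures on oriented quadratic complexes, with an obstruction $\osp(\EE)\in H^2(M,\ZZ_2)$, and showed that a spin structure lifts $\Ovir$ to a $\ZZ_2$-graded coherent sheaf. He then asked whether moduli spaces of sheaves on Calabi--Yau fourfolds admit spin structures. As the Hilbert schemes of $n>1$ points do not, he also asked, following Thimm and Rennemo, whether they admit spin structures twisted by natural line bundles \cite[\S 1.2]{Kuhn}. These two questions are the subject of this paper.

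Let us fix the notation. By a \emph{Calabi--Yau fourfold} we mean a smooth connected complex projective fourfold $X$ with a nowhere vanishing holomorphic $4$-form $\Omega$. Let $S$ be a connected quasi-projective scheme, let $\pi\colon X\x S\to S$ be the projection, and let $E$ be a perfect complex on $X\x S$. We set
$$
\EE=R\pi_*R\mathcal{H}om(E,E)[2],\qquad a=c_2(E)-c_1(E)^2\in H^4(X\x S,\ZZ).
$$
If $\EE$ is oriented, it has a spin structure \emph{twisted} by an algebraic line bundle $L$ exactly when $\osp(\EE)=c_1(L)$ modulo $2$.

Consider a map to $S$ from a closed oriented surface $\Sigma$. Let $e_1,\dots,e_{2g}$ be a basis of $H^1(\Sigma,\ZZ)$ whose only non-zero products are $e_{2i-1}e_{2i}=-e_{2i}e_{2i-1}=h$, the orientation class. On $X\x\Sigma$ we write
\begin{equation}\label{eq:kunneth}
a=a_0+\sum_j \alpha_j\x e_j+l\x h,
\end{equation}
with $a_0\in H^4(X,\ZZ)$, $\alpha_j\in H^3(X,\ZZ)$ and $l\in H^2(X,\ZZ)$, and we put
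$$
\theta(\Sigma)=\sum_{i=1}^g\int_X\alpha_{2i-1}\cup\Sq^2\alpha_{2i}\in\ZZ_2 .
$$
Our first result is the following.

\begin{thm}\label{thm:main}
Let $X$ be a Calabi--Yau fourfold, and let $E$ be as above.
\begin{enumerate}
\item If $a$ is pulled back from $X$, then $\EE$ is orientable and has a spin structure twisted by the line bundle $\cL(E)$ of \eqref{eq:L}.
\item Let $F$ be a flat family of sheaves of dimension at most one. Then \textup{(1)} applies to $E=F$ and to any complex $E=[\cO\to F]$. Up to a line bundle of finite order, the twist can be taken to be, respectively,
$$
\det R\pi_*(F\ox T_X)\qquad\text{and}\qquad \det R\pi_*\big(F\ox (T_X\oplus\cO_X)\big).
$$
\item Suppose that $h^{2,0}(X)=0$ and that $\EE$ is orientable. Then $\EE$ has a twisted spin structure if and only if there is a line bundle $L$ on $S$ with $\theta(\Sigma)\equiv\deg L|_\Sigma \pmod 2$ for all $\Sigma$. This holds if $b_3(X)=0$, if $b_1(S)=0$, or if $\Sq^2$ acts on $H^3(X,\ZZ)$ as the cup product with a divisor class.
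\end{enumerate}
\end{thm}

Part (2) covers the Hilbert schemes of curves and points and the moduli spaces of stable pairs, with no hypothesis on $X$. Together with Kuhn's construction, it gives an integrality theorem.

\begin{cor}\label{cor:integral}
Let $M$ be a Hilbert scheme of subschemes of dimension at most one, or a moduli space of stable pairs, on any Calabi--Yau fourfold, with any orientation. Let $\cO\to F$ be the universal object. Then for every $V\in K^0(M)$,
$$
\chi\Big(M,\ \Ovir\ox\sqrt{\det R\pi_*\big(F\ox(T_X\oplus\cO_X)\big)}\ox V\Big)\in\ZZ .
$$
\end{cor}

When there is no universal sheaf, a new obstruction appears. We determine it for fourfolds without odd cohomology, such as complete intersections. In this case the Euler form $\chi$ on the topological $K$-group $K(X)$ is symmetric and unimodular. A class $\kappa$ is \emph{characteristic} if $\chi(\kappa,u)\equiv\chi(u,u)\pmod 2$ for all $u$.

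\begin{thm}\label{thm:second}
Suppose that $H^{\mathrm{odd}}(X,\ZZ)=0$. Let $M$ be a connected component of a moduli space of stable sheaves on $X$, of class $\alpha\in K(X)$. Then $M$ is orientable, and the following hold.
\begin{enumerate}
\item If $\alpha$ is characteristic, then $M$ has a spin structure.
\item Suppose that $h^{2,0}(X)=0$. There is a characteristic class $\kappa$ with an algebraic non-zero multiple. For any such $\kappa$, the space $M$ has a twisted spin structure if and only if $\frac12\chi(\alpha+\kappa,\alpha)$ is divisible by the order of the Brauer class that obstructs a universal sheaf.
\item On the Fermat sextic there is such an $M$ with no twisted spin structure. Its class $\osp$ is not even the reduction of an integral class.
\end{enumerate}
\end{thm}

Two points remain open. We prove existence, and do not single out canonical spin structures, which Kuhn also asks for. We do not know whether the condition on $\theta$ in Theorem \ref{thm:main}(3) can fail.

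The method is the one that Mu\~noz and Shahbazi \cite{MS} used for the orientability of moduli spaces of $\Spin(7)$-instantons. They pass from $\SU(9)$ to $\E_8$, whose classifying space agrees with $K(\ZZ,4)$ in low degrees, and use that the complement of $\mathfrak{su}(9)$ in $\mathfrak e_8$ is a complex representation. That complement is invisible to $w_1$. It does contribute to $w_2$, but its contribution is the first Chern class of an \emph{algebraic} line bundle, and this is the twist that we are looking for. To prove Theorem \ref{thm:main}, we first identify $\osp(\EE)$ with $w_2$ of a real index bundle (Proposition \ref{prop:index}). The passage to $\E_8$ then shows that $\osp(\EE)-c_1(\cL(E))$ depends only on $a$ (Theorem \ref{thm:E8}). Finally we evaluate this difference on surfaces (Proposition \ref{prop:surface}).

The description of classes of degree four by $\E_8$-bundles goes back to Witten \cite{Witten}. Diaconescu, Moore and Witten \cite{DMW} compared the mod $2$ indices of $\E_8$-bundles and of unitary bundles on spin $10$-manifolds, and found the bilinear term $\int a\Sq^2a'$. The identities of Sections \ref{sec:E8} and \ref{sec:surfaces} are versions of theirs for families, and we prove them in the form that we need.

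For the orientation class, the comparison with gauge theory is due to Cao, Gross and Joyce \cite{CGJ}. Joyce and Upmeier \cite{JU} showed that this class is governed by $c_2-c_1^2$, and proved orientability when $\int_X u\Sq^2u=0$ for all $u\in H^3(X,\ZZ)$. Karpov \cite{Karpov} showed that orientability can fail on non-compact fourfolds. For the spin class much less was known. Twisted spin structures appear in the work of Kool and Rennemo \cite{KR} on points on $\CC^4$, and the failure for Hilbert schemes of points is credited in \cite{Kuhn} to Bojko, Lim, Rennemo and Thimm. Theorem \ref{thm:main}(2) is a four-dimensional counterpart of the square roots of Nekrasov and Okounkov \cite{NO} on threefolds. We know of no earlier general existence result for compact fourfolds.

Examples, including moduli spaces with untwisted spin structures, are given in Remarks \ref{rem:hk} and \ref{rem:examples}.

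\section{The spin class}\label{sec:spin}

Cohomology and topological $K$-theory of a scheme refer to its complex points. With finite coefficients, we identify singular and \'etale cohomology. We write $r\colon K\to KO$ for realification, so that $w_1(rv)=0$ and $w_2(rv)=c_1(v)$ modulo $2$.

A \emph{quadratic complex} is a perfect complex with a non-degenerate symmetric pairing. On an affine scheme it is represented by a \emph{self-dual complex}, that is, a bounded complex $A$ of vector bundles whose pairing identifies $A^{-i}$ with the dual of $A^i$ (see \cite[\S 2.1]{Kuhn} and \cite[\S 4]{OT}). An orientation is a reduction of the orthogonal bundle $A^0$ to $\SO(m)$, so it is obstructed by $w_1(\EE):=w_1(A^0)$. By \cite[\S 1.3]{Kuhn}, a spin structure is a lift of the pair $(A^0,\det A^{>0})$ to the double cover of $\SO(m)\x\CC^*$ that is non-trivial on both factors. Therefore
\begin{equation}\label{eq:osp}
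\osp(\EE)=w_2(A^0)+\sum_{i>0}c_1(A^i)\in H^2(S,\ZZ_2).
\end{equation}
These classes commute with pull-back. Every quasi-projective scheme is the base of a bundle of affine spaces with affine total space, by Jouanolou's device. Hence \eqref{eq:osp} determines $\osp$ in general.

\begin{definition}
A spin structure \emph{twisted by} $L\in\Pic(S)$ is an equivalence between the gerbe of spin structures on $\EE$ and the gerbe of square roots of $L$.
\end{definition}

Both are $\ZZ_2$-gerbes, so such an equivalence exists if and only if $\osp(\EE)=c_1(L)$ modulo $2$.

We now introduce the topological counterpart of $\EE$. For a compact space $Z$, define $N\colon K(Z)\to KO(Z)$ by
$$
N(V-W)=\mathfrak u(V)+\mathfrak u(W)-r(\bar V\ox W),
$$
where $\mathfrak u(V)$ is the bundle of skew-Hermitian endomorphisms. The relations $\mathfrak u(V\oplus W)=\mathfrak u(V)+\mathfrak u(W)+r(\bar V\ox W)$ and $r(\bar V\ox V)=2\mathfrak u(V)$ show that $N$ is well defined and that
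\begin{equation}\label{eq:N}
N(x+x')=N(x)+N(x')+r(\bar xx').
\end{equation}
The complexification of $N(x)$ is $\bar xx$. We also have $N(xx')=N(x)N(x')$: this is clear for bundles, and extends by \eqref{eq:N}.

Choose a Hermitian metric on $X$ for which $|\Omega|$ is constant. The pairing $\varphi\wedge\psi\wedge\Omega$ is positive definite on a real form $\Lambda^{0,2}_+$ of $\Lambda^{0,2}$, and
\begin{equation}\label{eq:half}
\Gamma(\Lambda^{0,0})\xrightarrow{\ \bar\partial\ }\Gamma(\Lambda^{0,1})\xrightarrow{\ \bar\partial_+\ }\Gamma(\Lambda^{0,2}_+)
\end{equation}
is a real elliptic complex. It has the symbol of the real Dirac operator, whose complexification is $\bar\partial+\bar\partial^*$ (see \cite{DT,CGJ}). For a finite CW-complex $B$, twisting \eqref{eq:half} by real bundles and the Dolbeault complex by complex bundles defines index maps
$$
\pi_!\colon KO(X\x B)\to KO(B),\qquad \pi_!\colon K(X\x B)\to K(B).
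$$
They are natural in $B$, are linear over $KO(B)$ and $K(B)$, and commute with $r$ and with complexification.

To compare $\EE$ with such an index we need complexes of infinite rank. A \emph{self-dual Fredholm complex} on $B$ is a bounded complex $C$ of complex Hilbert bundles, with finite-dimensional cohomology on each fibre and a perfect symmetric pairing, together with a real form $C^0_\RR$ of $C^0$ on which the pairing is a Hilbert inner product. Its \emph{half complex}, in the spirit of \cite{BJ}, is
$$
\cdots\to C^{-2}\xrightarrow{\ d\ }C^{-1}\xrightarrow{\ \mathrm{Re}\,d\ }C^0_\RR .
$$
The vectors $v\in \im d\subset C^0$ are isotropic, so $|\mathrm{Re}\,v|=|\mathrm{Im}\,v|$. Thus $\mathrm{Re}\,d$ has closed range and the same kernel as $d$. Its cokernel consists of the real vectors in $(\im d)^\perp=\ker d$, and these inject into $H^0(C)$. So the half complex is a real Fredholm complex, and it is exact if $C$ is. We denote its Euler class \cite{Segal} by $\ind C\in KO(B)$. This class is additive and homotopy invariant.

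The hyperbolic complex $G\oplus G^\vee$ on a Fredholm complex $G$ has index $r[G]$, because its half complex folds up to the operator $d+d^*$ of $G$. For a self-dual complex $A$ of finite rank,
\begin{equation}\label{eq:finite}
\ind A=[A^0_\RR]+\sum_{i>0}(-1)^i\,r[A^{-i}],\qquad r[A]=2\ind A .
\end{equation}
In particular, the classes $w_1(\EE)$ and $\osp(\EE)$ are $w_1(\ind A)$ and $w_2(\ind A)$.

\begin{lemma}\label{lem:surgery}
Let $C$ be a self-dual Fredholm complex, and let $g\colon G\to C$ be a chain map from a bounded complex of finite rank, such that the pull-back of the pairing is null-homotopic. Then there is a self-dual Fredholm complex $C_g=G[1]\oplus C\oplus G^\vee[-1]$, which is a total complex of $G\to C\to G^\vee$, and $\ind C_g=\ind C-r[G]$.
\end{lemma}

\begin{proof}
Average the null-homotopy $\eta$ with its transpose to make it symmetric. Give $C_g$ the orthogonal sum of the pairing of $C$ and the hyperbolic pairing. Give it the triangular differential whose off-diagonal entries are $g$, its transpose, and $\eta$. This is the algebraic surgery of \cite{Ranicki}. Replacing $(g,\eta)$ by $(tg,t^2\eta)$, for $t\in[0,1]$, deforms $C_g$ into the sum of $C$ and the hyperbolic complex on $G[1]$.
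\end{proof}

\begin{prop}\label{prop:index}
Let $B\to S$ be a map from a finite CW-complex, and let $x\in K(X\x B)$ be the class of $E$. Then on $B$ we have
$$
w_1(\EE)=w_1(\pi_!N(x)),\qquad \osp(\EE)=w_2(\pi_!N(x)),
$$
the second equality when $\EE$ is oriented.
\end{prop}

\begin{proof}
We may assume that $S=\operatorname{Spec}R$ is affine, and that $E$ is a bounded complex of vector bundles with differential $\delta$. Let $A$ be a self-dual representative of $\EE$. We show that $\ind A|_B=\pi_!N(x)$.

For $t\in[0,1]$, let $C_t$ be the complex of Hilbert bundles on $B$ with terms the Sobolev spaces
$$
C^n=\bigoplus_{q+k=n+2}L^2_{2-q}\big(X,\Lambda^{0,q}\ox\End^kE\big),
$$
differential $\bar\partial+t[\delta,\cdot\,]$, and pairing $\int_X\mathrm{str}(\varphi\wedge\psi)\wedge\Omega$. With these exponents the differential is bounded and the pairing is perfect. Filtering by $k$ shows that the cohomology is finite-dimensional. The term $C^0$ is the sum of the spaces $L^2(\Lambda^{0,2}\ox\End E^i)$ and of hyperbolic summands, so Hermitian metrics on the $E^i$ give it a real form.

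The complex $C_0$ is an orthogonal sum. One kind of summand is the Dolbeault complex of $\End E^i$, whose half complex is \eqref{eq:half} twisted by $\mathfrak u(E^i)$. The other kind is the hyperbolic complex on the Dolbeault complex of $\Hom(E^i,E^j)$, shifted by $j-i$, for $i<j$. Therefore
$$
\ind C_1=\ind C_0=\sum_i\pi_!\mathfrak u(E^i)+\sum_{i<j}(-1)^{i+j}\,r\pi_!(\bar E^i\ox E^j)=\pi_!N(x).
$$

It remains to compare $C_1$ with $A$. The $(0,\ast)$-forms that are smooth along $X$ and continuous along $B$ form a complex of fine sheaves of algebras on $X\x B$, which receives a map from the inverse image of $\cO_{X\x S}$. This gives a morphism
$$
R\Gamma(X\x S,\End E)[2]\to\Gamma(B,C_1)
$$
in the derived category of $R$. It is compatible with products, and with the traces given by integration against $\Omega$.

Now $A$ and $A\ox A$ are bounded complexes of projective modules. Hence the morphism is represented by a chain map $f\colon A|_B\to C_1$, which pulls the pairing of $C_1$ back to that of $A$ up to chain homotopy. On each fibre, $f$ is a quasi-isomorphism, by base change, GAGA and Dolbeault's theorem.

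Let $A^-$ be $A|_B$ with the opposite pairing. Multiplication by $\sqrt{-1}$ shows that $\ind A^-=\ind A$. Apply Lemma \ref{lem:surgery} to $g=(f,\mathrm{id})\colon A|_B\to C_1\oplus A^-$. On each fibre the sequence
$$
0\to H(A)\to H(C_1)\oplus H(A)\to H(A)^\vee\to0
$$
is exact, so the resulting complex is exact. By \eqref{eq:finite},
$$
0=\ind C_1+\ind A-r[A]=\ind C_1-\ind A .\qedhere
$$
\end{proof}

The construction of $f$ also shows that $R\pi_*V$ has topological class $\pi_![V]$, for every vector bundle $V$ on $X\x S$.

\begin{remark}\label{rem:truncation}
The obstruction theory of a moduli space is either the trace-free part of $\EE$ or, for stable sheaves, the truncation $\tau^{[-1,1]}\EE$. The first is obtained by removing a constant orthogonal summand. The second is the surgery of Lemma \ref{lem:surgery} along the identity section $\cO_S[2]\to\EE$. Neither operation changes $w_1$ or $\osp$. A spin structure on a moduli space means a spin structure on this obstruction theory.
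\end{remark}

\section{The group $\E_8$}\label{sec:E8}

We need two facts about the compact Lie group $\E_8$. The first concerns its homotopy groups.

\begin{thm}[{\cite[Theorem V]{BS}}]
We have $\pi_3(\E_8)=\ZZ$, and $\pi_i(\E_8)=0$ for all other $i\leq14$.
\end{thm}

So on a CW-complex $Z$ of dimension at most $15$, principal $\E_8$-bundles are classified by $H^4(Z,\ZZ)$. We write $P_a$ for the bundle with class $a$.

The second fact is the existence of a subgroup $\SU(9)/\ZZ_3\subset\E_8$, under which
\begin{equation}\label{eq:e8}
\mathfrak e_8=\mathfrak{su}(9)\oplus(\Lambda^3\CC^9)_\RR
\end{equation}
(see \cite[\S 5.11]{Yokota} and \cite[\S 3]{MS}). The map $\SU(9)\to\E_8$ sends a root subgroup $\SU(2)$ to a root subgroup, so it is an isomorphism on $\pi_3$. We choose the generator of $\pi_3(\E_8)$ so that an $\SU(9)$-bundle $W$ induces $P_{c_2(W)}$.

Call a $K$-theory class $y$ \emph{special} if $\rk y=0$ and $c_1(y)=0$. For such a class put
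$$
\rho(y)=9y+\lambda^3(9+y)=84+45y+9\lambda^2y+\lambda^3y .
$$

\begin{lemma}\label{lem:E8}
If $Z$ is a finite complex of dimension at most $15$ and $y\in K(Z)$ is special, then
$$
[\ad P_{c_2(y)}]=80+N(y)+r\rho(y)\quad\text{in } KO(Z).
$$
\end{lemma}

\begin{proof}
In this range $9+y$ is the class of a bundle $W$ of rank $9$. Its determinant is trivial, so $W$ is an $\SU(9)$-bundle, and it induces $P_{c_2(y)}$. By \eqref{eq:e8}, the adjoint bundle has class $N(9+y)-1+r\lambda^3(9+y)$. Now apply \eqref{eq:N}.
\end{proof}

For an arbitrary class $x$, let $k=\rk x+1$ and $D=\det x$, and put
$$
y=x+D^{-1}-k,\qquad \sigma(x)=\rho(y)+xD-kx-kD^{-1}.
$$
Then $y$ is special and $c_2(y)=c_2(x)-c_1(x)^2$. These formulas also make sense in the Grothendieck ring of algebraic vector bundles on $X\x S$, so we can define an algebraic line bundle
\begin{equation}\label{eq:L}
\cL(E)=\det R\pi_*\,\sigma(E)\in\Pic(S).
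\end{equation}

For a finite complex $B$ of dimension at most $3$ and $a\in H^4(X\x B,\ZZ)$, define the $\E_8$ index bundle
$$
I(a)=\pi_![\ad P_a]\in KO(B).
$$
The space $S$ has the homotopy type of a finite complex, and its $3$-skeleton has the same $H^1$ and $H^2$. Hence $w_1(I(a))$ and $w_2(I(a))$ are defined for every $a\in H^4(X\x S,\ZZ)$.

\begin{thm}\label{thm:E8}
Let $a=c_2(E)-c_1(E)^2$. Then $w_1(\EE)=w_1(I(a))$. If $\EE$ is oriented, then
$$
\osp(\EE)=c_1(\cL(E))+w_2(I(a))\quad\text{in }H^2(S,\ZZ_2).
$$
\end{thm}

\begin{proof}
Work over the $3$-skeleton $B$ of $S$, so that $X\x B$ has dimension at most $11$. By \eqref{eq:N},
$$
N(y)=N(x)+1+k^2+r(xD-kx-kD^{-1}).
$$
Lemma \ref{lem:E8} then gives
$$
N(x)=[\ad P_a]-r\sigma(x)-81-k^2 .
$$
Apply $\pi_!$. The integer term gives a trivial bundle, and $r\pi_!\sigma(x)$ has $w_1=0$ and $w_2=c_1(\cL(E))$. The result follows from Proposition \ref{prop:index}.
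\end{proof}

\section{The spin class for the group $\E_8$}\label{sec:surfaces}

In this section $\Sigma$ is a closed connected oriented surface. For $v\in K(X\x\Sigma)$ we write $\deg v$ for the degree of $\det\pi_!v$. Since $c_1(X)=0$, the index theorem for families \cite{AS} gives
\begin{equation}\label{eq:RR}
\deg v=\int_{X\x\Sigma}\Big(\ch_5(v)+\tfrac1{12}\ch_3(v)\,c_2(X)\Big)\qquad\text{if }\ch_1(v)=0 .
\end{equation}
For a special class $y$ we abbreviate $s_i=\ch_i(y)$, so that $s_2=-c_2(y)$ and $s_3=\frac12c_3(y)$.

\begin{lemma}\label{lem:degree}
If $y\in K(X\x\Sigma)$ is special, then
$$
\deg\rho(y)=-18\deg y+3\int_{X\x\Sigma}s_3\,\big(s_2+c_2(X)\big).
$$
\end{lemma}

\begin{proof}
Rationally, $\lambda^2y=\frac12(y^2-\psi^2y)$ and $\lambda^3y=\frac16(y^3-3y\,\psi^2y+2\psi^3y)$, where $\psi^n$ multiplies $s_i$ by $n^i$. Hence
\begin{align*}
\ch_3(\lambda^2y)&=-4s_3, & \ch_5(\lambda^2y)&=s_2s_3-16s_5,\\
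\ch_3(\lambda^3y)&=9s_3, & \ch_5(\lambda^3y)&=-6s_2s_3+81s_5 .
\end{align*}
So $\ch_3\rho(y)=18s_3$ and $\ch_5\rho(y)=3s_2s_3-18s_5$. Substitute these in \eqref{eq:RR}.
\end{proof}

\begin{lemma}\label{lem:additive}
Let $y,y'\in K(X\x\Sigma)$ be special, with second Chern classes $a,a'$. Up to a trivial bundle, $I(a+a')=I(a)+I(a')+r\pi_!\zeta$ for a class $\zeta$ with
$$
\deg\zeta\equiv\int_{X\x\Sigma}c_3(y)\,c_2(y')\equiv\int_{X\x\Sigma}\Sq^2a\cup a'\pmod 2 .
$$
\end{lemma}

\begin{proof}
We have $c_2(y+y')=a+a'$. By Lemma \ref{lem:E8} and \eqref{eq:N}, we can take $\zeta=\bar yy'+\rho(y+y')-\rho(y)-\rho(y')$. By \eqref{eq:RR} and Lemma \ref{lem:degree},
\begin{align*}
\deg\zeta&=\int(s_2s_3'-s_3s_2')+3\int(s_2s_3'+s_3s_2')\\
&=-2\int c_2(y)c_3(y')-\int c_3(y)c_2(y').
\end{align*}
Finally $\Sq^2c_2=c_3+c_1c_2$ modulo $2$, and $c_1(y)=0$.
\end{proof}

We shall use the Wu formulas on the spin manifold $X$. They say that $\Sq^2$ vanishes on $H^6(X,\ZZ_2)$, and that $\int_Xu^2\equiv\int_Xu\,c_2(X)\pmod 2$ for $u\in H^4(X,\ZZ)$.

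\begin{prop}\label{prop:surface}
Let $y\in K(X\x\Sigma)$ be special, and write $a=c_2(y)$ as in \eqref{eq:kunneth}. If $w_1(I(a))=0$, then
$$
\langle w_2(I(a)),[\Sigma]\rangle=\mu(l)+\theta(\Sigma),\qquad\text{where}\quad
\mu(l)=\int_Xl^2a_0+\frac12\int_Xl^2c_2(X)\bmod 2 .
$$
The map $\mu\colon H^2(X,\ZZ)\to\ZZ_2$ is a homomorphism that vanishes on torsion. Moreover $\theta(\Sigma)=0$ if all the $\alpha_j$ are torsion.
\end{prop}

\begin{proof}
The K\"unneth theorem gives $y=y_0+\sum_jy_j+y'$. Here $y_0$ is pulled back from $X$, the class $y_j$ is pulled back from $X\x S^1$ along $e_j\colon\Sigma\to S^1$, and $y'$ is pulled back from $X\x S^2$ along a map of degree one. The classes $y_j$ and $y'$ vanish on $X\x\{\mathrm{pt}\}$.

The first Chern classes of these summands lie in different K\"unneth components, so each summand is special. Hence $c_2$ is additive on them, and their second Chern classes are $a_0$, $\alpha_j\x e_j$ and $l\x h$. By Lemma \ref{lem:additive}, $I(a)$ is the sum of the corresponding index bundles, of one complex term for each pair of summands, and of a trivial bundle. We go through these terms.

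The bundle $I(a_0)$ is trivial. The bundle $I(\alpha_j\x e_j)$ is pulled back from a circle, so it is determined by its rank and by its class $w_1=\varepsilon_je_j$. As $\sum\varepsilon_je_j=w_1(I(a))=0$, all these bundles are trivial.

The pairs $(y_0,y_j)$ and $(y_j,y')$ contribute nothing, for degree reasons on $\Sigma$. The pair $(y_0,y')$ contributes $\int_Xl\,\Sq^2a_0$, which equals $\int_Xl^2a_0$ since $\Sq^2(l\,a_0)=0$. The pairs $(y_j,y_k)$ together contribute $\theta(\Sigma)$. Each of these last contributions is the reduction of an integer $\int c_3(y_j)c_2(y_k)$, which is zero if $\alpha_k$ is torsion.

It remains to compute $I(l\x h)$. Since an $\E_8$-bundle depends only on its class, we may replace $y'$ by any special class with the same $c_2$. We take $y'=(L-1)(H-1)$, for line bundles with $c_1(L)=-l$ and $c_1(H)=h$. By \eqref{eq:N},
$$
N(y')=4+r\big(LH+\bar LH-2L-2H\big).
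$$
The class in brackets has degree $\chi(X,L)+\chi(X,\bar L)-2\chi(X,\cO_X)$. This is even, because $\chi(X,L)=\chi(X,\bar L)$. Next, $s_2=-lh$ and $s_3=\frac12l^2h$, so Lemma \ref{lem:degree} gives $\deg\rho(y')\equiv\frac32\int_Xl^2c_2(X)$. In particular $\int_Xl^2c_2(X)$ is even. By Lemma \ref{lem:E8},
$$
\langle w_2(I(l\x h)),[\Sigma]\rangle=\frac12\int_Xl^2c_2(X)\bmod2 .
$$
This proves the formula.

It is clear that $\mu$ vanishes on torsion. Finally,
$$
\mu(l+l')-\mu(l)-\mu(l')=\int_Xll'c_2(X)=\int_Xl^2l'^2=\int_X\Sq^2(l^2l')=0 .\qedhere
$$
\end{proof}

\section{Twisted spin structures on the moduli space}\label{sec:twisted}

We now return from topological classes to algebraic line bundles.

\begin{lemma}\label{lem:kummer}
Let $S$ be a quasi-projective scheme.
\begin{enumerate}
\item A torsion class in $H^2(S,\ZZ)$ is $c_1$ of a line bundle of finite order.
\item A class in $H^2(S,\ZZ)$ is $c_1$ of a line bundle if a non-zero multiple of it is.
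\item If a class in $H^2(S,\ZZ_2)$ vanishes on all closed oriented surfaces in $S$, then it is the reduction of $c_1$ of a line bundle of finite order.
\end{enumerate}
\end{lemma}

\begin{proof}
The Kummer sequence gives a map $H^1(S,\ZZ_n)\to\Pic(S)[n]$ that lifts the Bockstein map, and an injection $\Pic(S)/n\to H^2(S,\ZZ_n)$ induced by $c_1$. The first map proves (1). If $nc=c_1(L)$, the injection gives $L=L_1^{n}$. Then $c-c_1(L_1)$ is torsion, and (2) follows from (1). A class as in (3) lies in $\operatorname{Ext}(H_1(S,\ZZ),\ZZ_2)$. It is therefore the reduction of a class in $\operatorname{Ext}(H_1(S,\ZZ),\ZZ)$, which is torsion.
\end{proof}

By (1) and (2), a homomorphism $H_2(S,\ZZ)\to\ZZ$ is the degree of a line bundle as soon as a non-zero multiple of it is.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) If $a$ is pulled back from $X$, then so is $P_a$, and $I(a)$ is trivial. Theorem \ref{thm:E8} gives $w_1(\EE)=0$ and $\osp(\EE)=c_1(\cL(E))$.

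(2) Let $i\colon Z\to X\x S$ be the support of $F$, and let $p=\pi\circ i$. The fibres of $p$ have real dimension at most $2$, so $i^!\ZZ=p^!\ZZ[-8]$ lies in degrees $\geq6$. Hence the restriction from $X\x S$ to the complement of $Z$ is injective on $H^n$ for $n\leq5$. It follows that $c_1(F)=c_2(F)=0$. So $a=0$ in both cases, and (1) applies.

Restrict to a surface $\Sigma$, and put $b=\int_{X\x\Sigma}\ch_3(F)\,c_2(X)$. By the index theorem,
$$
\deg(F\ox T_X)=4\deg F-b,
$$
so $b$ is an integer. If $E=F$, then $y=F$ and $\sigma(x)=\rho(F)-1$. If $E=[\cO\to F]$, then $y=-F$ and $\sigma(x)=\rho(-F)+F-3$. By Lemma \ref{lem:degree}, the degree of $\cL(E)$ on $\Sigma$ is, respectively,
$$
-18\deg F+3b\qquad\text{and}\qquad 19\deg F-3b .
$$
Modulo $2$, these are the degrees of the two line bundles in the statement. We conclude by Lemma \ref{lem:kummer}(3).

(3) By Theorem \ref{thm:E8} and Proposition \ref{prop:surface},
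\begin{equation}\label{eq:formula}
\langle\osp(\EE),[\Sigma]\rangle=\deg\cL(E)|_\Sigma+\mu(l)+\theta(\Sigma)\pmod2 .
\end{equation}
The class $a_0$, and hence $\mu$, does not depend on $\Sigma$. By Poincar\'e duality there is a class $\gamma\in H^6(X,\ZZ)$ with $\mu(l)\equiv\int_X\gamma\,l$ for all $l$.

Since $h^{2,0}(X)=0$, the Lefschetz theorems show that a non-zero multiple of $\gamma$ is an integral combination of classes of smooth curves $C\subset X$. Let $y$ be the special class associated with $E$ in Section \ref{sec:E8}. By Riemann--Roch, the line bundle $\det R\pi_*(y|_{C\x S})$ has degree $-\int_Cl$ on $\Sigma$. So the homomorphism $\Sigma\mapsto\int_X\gamma\,l$ is the degree of a line bundle $L_\gamma$, by Lemma \ref{lem:kummer}. Thus $\theta$ is the evaluation on surfaces of $\osp(\EE)+c_1(\cL(E)\ox L_\gamma)$. The criterion follows from Lemma \ref{lem:kummer}(3).

Each $\alpha_j$ is the slant product of $a$ with a class in $H_1(S,\ZZ)$. If $b_3(X)=0$ or $b_1(S)=0$, the $\alpha_j$ are therefore torsion, and $\theta=0$ by Proposition \ref{prop:surface}.

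Finally, suppose that $\Sq^2$ acts on $H^3(X,\ZZ)$ as the product with $\omega=c_1(L_\omega)$. Let $y_0$ be the pull-back to $X\x S$ of the restriction of $y$ to one fibre. The line bundle $\det R\pi_*\big((L_\omega-1)(y-y_0)^2\big)$ has degree
$$
\int_{X\x\Sigma}\omega\,(a-a_0)^2=-2\sum_i\int_X\omega\,\alpha_{2i-1}\alpha_{2i}
$$
on $\Sigma$. By Lemma \ref{lem:kummer}, half of this homomorphism is the degree of a line bundle. Its reduction modulo $2$ is $\theta$.
\end{proof}

\begin{remark}\label{rem:hk}
The hypothesis $h^{2,0}(X)=0$ was used only to make a multiple of $\gamma$ algebraic. The first term of $\mu$ is always the pairing with the algebraic class $c_3(y_0)$, which reduces to $\Sq^2a_0$. So Theorem \ref{thm:main}(3) also holds whenever $\int_Xl^2c_2(X)$ is divisible by $4$ for all $l$. This is so for abelian fourfolds, for products of two K3 surfaces, and for fourfolds of $K3^{[2]}$-type, where the integral is $30$ times an even quadratic form. In the first case $\Sq^2=0$, and in the other two $b_3=0$. Hence every orientable fine moduli space on these fourfolds has a twisted spin structure.
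\end{remark}

We use the following result of Kuhn \cite{Kuhn}. Let $M$ be a quasi-projective scheme with an oriented obstruction theory as in \cite{OT}. Then there is a $\ZZ_2$-graded twisted coherent sheaf on the gerbe of spin structures that represents $\Ovir$. Given a spin structure twisted by $L$, its tensor product with the universal square root of $L$ descends to a $\ZZ_2$-graded coherent sheaf on $M$. The class of this sheaf in $K_0(M)[\frac12]$ is $\Ovir\ox\sqrt L$, where $\sqrt L\in K^0(M)[\frac12]$ is the unipotent square root.

Consequently, for every projective fine moduli space to which Theorem \ref{thm:main} gives a twist $L$, and every $V\in K^0(M)$, the number $\chi(M,\Ovir\ox\sqrt L\ox V)$ is an integer.

\begin{proof}[Proof of Corollary \ref{cor:integral}]
Let $L$ be the line bundle under the square root. By Theorem \ref{thm:main}(2) and Remark \ref{rem:truncation}, $M$ has a spin structure twisted by $L\ox L_0$, with $L_0$ of finite order. Hence $\chi(M,\Ovir\ox\sqrt{L\ox L_0}\ox V)$ is an integer. As $\ch(L_0)=1$, removing $L_0$ does not change this number.
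\end{proof}

\section{Fourfolds without odd cohomology}\label{sec:even}

In this section $H^{\mathrm{odd}}(X,\ZZ)=0$. Then the cohomology of $X$ is torsion-free, $K(X)$ is a unimodular lattice for $\chi(u,v)=\pi_!(\bar uv)$, and $K(X\x B)=K(X)\ox K(B)$. The spin class now has a linear expression.

\begin{prop}\label{prop:linear}
Let $x$ be the topological class of $E$, let $\alpha\in K(X)$ be its restriction to a fibre, and let $\kappa$ be characteristic. Then $w_1(\EE)=0$, and $\osp(\EE)$ is the reduction of
$$
c_\kappa=c_1\big(\pi_!((\bar\alpha+\bar\kappa)\,x)\big)\in H^2(S,\ZZ).
$$
\end{prop}

\begin{proof}
Write $x=\sum u_i\ox v_i$ with $u_i\in K(X)$, so that $\alpha=\sum\rk(v_i)u_i$. By \eqref{eq:N} and the multiplicativity of $N$,
$$
\pi_!N(x)=\sum_i\chi(u_i,u_i)\,N(v_i)+\sum_{i<j}\chi(u_i,u_j)\,r(\bar v_iv_j).
$$
The splitting principle and \eqref{eq:N} give $w_1(N(v))=0$ and $w_2(N(v))=(\rk v-1)c_1(v)$. Also $w_2(r(\bar v_iv_j))=\rk(v_i)c_1(v_j)+\rk(v_j)c_1(v_i)$. Therefore $w_1(\pi_!N(x))=0$, and
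$$
w_2(\pi_!N(x))=\sum_j\big(\chi(\alpha,u_j)+\chi(u_j,u_j)\big)\,c_1(v_j).
$$
This is $c_\kappa$ modulo $2$. Now use Proposition \ref{prop:index}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
For $n\gg0$, let $P\to M$ be the Brauer--Severi scheme whose fibre over a sheaf $G$ is the space of lines in $H^0(X,G(n))$. There is a family $E$ on $X\x P$ that restricts to $G\boxtimes\cO(1)$ over each fibre. The degrees on the fibres of the line bundles on $P$ form a group $d\,\ZZ$, where $d$ is the order of the Brauer class. The line bundles of degree zero descend to $M$.

The fibres of $P\to M$ are simply connected, so $H^i(M,\ZZ_2)\to H^i(P,\ZZ_2)$ is injective for $i\leq2$. By Remark \ref{rem:truncation} and Proposition \ref{prop:linear}, $M$ is orientable, and its class $\osp$ pulls back to the reduction of $c_\kappa$.

(1) Take $\kappa=-\alpha$. Then $c_\kappa=0$, so $\osp=0$.

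(2) Let $K'\subset K(X)$ be the subgroup of special classes. For $u\in K'$, the Wu formula gives
$$
\chi(u,u)=\int_Xc_2(u)^2\equiv\int_Xc_2(u)\,c_2(X)=\chi(T_X-4,u)\pmod 2.
$$
So the homomorphism $u\mapsto\chi(u,u)-\chi(T_X-4,u)\bmod2$ factors through the free group $K(X)/K'$. It lifts to an integral functional $\chi(\kappa',\cdot\,)$ that vanishes on $K'$. This vanishing forces $\ch(\kappa')$ to lie in degrees $6$ and $8$, where all rational classes are algebraic because $h^{2,0}(X)=0$. Thus $\kappa=T_X-4+\kappa'$ is characteristic and has an algebraic non-zero multiple.

For any such $\kappa$, Lemma \ref{lem:kummer}(2) gives a line bundle $L_\kappa$ on $P$ with first Chern class $c_\kappa$. Its degree on the fibres is $2m=\chi(\alpha+\kappa,\alpha)$.

If $d$ divides $m$, choose a line bundle $L_1$ on $P$ of degree $m$. Then $L_\kappa\ox L_1^{-2}$ descends to a line bundle $L$ on $M$, and $\osp=c_1(L)$. Conversely, suppose that $\osp=c_1(L)$ on $M$. Then $c_1(L_\kappa\ox L^{-1})$ vanishes modulo $2$ on $P$, so this line bundle is a square, by the Kummer sequence. Its square root has degree $m$, so $d$ divides $m$.

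(3) The Fermat sextic $X\subset\PP^5$ has no odd cohomology and contains a plane $\Pi$. If $\xi$ is the hyperplane class, then $c_2(X)=15\xi^2$. The normal bundle of $\Pi$ has total Chern class $(1+\xi)^3(1+6\xi)^{-1}=1-3\xi+21\xi^2$, so $[\Pi]^2=21$.

Identify $\Pi$ with the symmetric square of $\PP^1$, and let $q\colon\PP^1\x\PP^1\to\Pi$ be the quotient map. Consider the Schwarzenberger bundle $G=q_*\cO(2,-1)$. It has rank $2$ and $\chi(G(n))=n(n+3)$, so $c_1(G)=0$ and $\chi(G)=0$. It has no sections, hence it is stable. It is equivariant for $\SL(2,\CC)$, and the element $-1$ acts on it by $-1$.

Let $\tilde Q\subset\SL(2,\CC)$ be a Borel subgroup, with fundamental character $\varpi$. Let $Q=\tilde Q/\{\pm1\}$ be its image in $\SL(3,\CC)$, and put $S=\SL(3,\CC)/Q$. The bundle $G\ox\varpi$ is $Q$-equivariant, so it induces a bundle on
$$
(\SL(3,\CC)\x\Pi)/Q\cong\Pi\x S .
$$
Let $E$ be its push-forward to $X\x S$. This is a family of translates of $G$, which are stable sheaves on $X$. It defines a map $\phi\colon S\to M$ to a component of their moduli space.

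The variety $S$ is simply connected, and $H_2(S,\ZZ)=\pi_1(Q)=\ZZ$. The rational curve $\Sigma=\SL(2,\CC)/\tilde Q\subset S$ represents twice a generator, because $\pi_1(\tilde Q)$ has index $2$ in $\pi_1(Q)$. Over $\Sigma$ the family is $G\boxtimes\cO(\pm1)$, so $\phi$ contracts $\Sigma$. It follows that $\phi^*$ vanishes on $H^2(M,\ZZ)$.

On the other hand, $c_1(E)=0$, and $c_2(E)=-2[\Pi]$ is pulled back from $X$. By Theorem \ref{thm:main}(1), $\phi^*\osp=c_1(\cL(E))$ modulo $2$. Here $y=E$ and $\sigma(x)=\rho(y)-1$. On $X\x\Sigma$ we have $\deg y=\pm\chi(G)=0$ and $s_2=2[\Pi]$, and the component of $s_3$ along $h$ is $\pm2[\Pi]$. Lemma \ref{lem:degree} gives
$$
\deg\cL(E)|_\Sigma=\pm3\,(4\cdot21+2\cdot15)=\pm342 .
$$
So $\cL(E)$ has odd degree $\pm171$ on a generator of $H_2(S,\ZZ)$. Therefore $\phi^*\osp\neq0$, and $\osp$ is not the reduction of a class in $H^2(M,\ZZ)$.
\end{proof}

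\begin{remark}\label{rem:examples}
Theorems \ref{thm:main} and \ref{thm:second} apply to every Calabi--Yau fourfold that is a complete intersection in a projective space. In particular, all fine moduli spaces on these fourfolds have twisted spin structures.

For the intersection $X\subset\PP^7$ of two quadrics and a quartic, $c_2(X)=8\xi^2$, so the Euler form is even on $K'$. The group $K(X)$ is generated by $K'$, $\cO_X$ and $\cO_X(1)$, and the last two classes have square $2$. Hence we can take $\kappa=0$. For a family of one-dimensional sheaves over a $2$-complex $B$, both $\alpha$ and $x$ have skeletal filtration at least $6$ on the $10$-dimensional complex $X\x B$, so $\bar\alpha x=0$. By Proposition \ref{prop:linear}, every moduli space of one-dimensional stable sheaves on this fourfold has an untwisted spin structure.
\end{remark}

\end{document}
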